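\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{The Askey-Wilson bispectral problem in $n$ variables}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\ff}{\mathfrak{f}}
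\newcommand{\fg}{\mathfrak{g}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\wdt}{wd}

\begin{document}
\title[The Askey-Wilson bispectral problem in several variables]
{The Askey-Wilson bispectral problem in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study functions $\Psi(x,z)$ of two sets of $n$ variables which are joint
eigenfunctions of partial $q$-difference operators in each set. The operators
have rational coefficients and arbitrary orders, and the eigenvalues define
proper maps. No symmetry, orthogonality or asymptotic behaviour is assumed.
We prove that the operators are always invariant under a finite group, and
that the algebra attached to $\Psi$ is a Darboux transform of an algebra of
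double affine Hecke type, defined by residue conditions along the mirrors of a
reflection group and by vanishing conditions along finitely many families of
toric divisors. These data satisfy a quadratic balancing condition. In one
variable it produces the four parameters of Askey and Wilson. In general it
has the form of the condition of conformal invariance for $\mathcal N=2$ gauge
theories. When the finite group is trivial, the operators are Darboux
transforms of polynomials in commuting one-term operators.
\end{abstract}

\subjclass[2020]{33D52, 33D80, 39A70, 39A13, 16S35}

\maketitle

\section{Introduction}\label{se1}

A function of two sets of variables is called bispectral if it solves an
eigenvalue problem in each set, with the other set as spectral parameter. The
first classification theorem of this kind is due to Bochner \cite{Bo}, who
characterized the classical orthogonal polynomials in 1929. Duistermaat and
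Gr\"unbaum \cite{DG} found all bispectral Schr\"odinger operators, and Wilson
\cite{Wi} found all bispectral rank 1 rings of ordinary differential
operators. A solution of Krall's higher order version of Bochner's problem has
recently been given by Castillo and Shapiro \cite{CS}. In each case the
solutions come from a few special functions by Darboux transformations.

For $q$-difference equations, the special functions are those of Askey and
Wilson \cite{AW}. Gr\"unbaum and Haine \cite{GH} posed the corresponding
bispectral problem and solved it in order two. Haine and Iliev \cite{HI}
obtained solutions of arbitrarily high order by adding bound states; see also
\cite{I2}. Their construction rests on a symmetry: once the eigenvalues are
inverted, the algebra generated by the Askey-Wilson operator and its dual
eigenvalue consists of all rational difference operators fixed by a certain
involution \cite[Theorem 3.3]{HI}. They left open what other solutions may
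exist, and they pointed to Hecke algebras as a source of the duality.

In several variables there are many constructions. The Macdonald and
Koornwinder polynomials are bispectral because of the duality of double affine
Hecke algebras \cite{Che}; see \cite{Cha} for related Baker-Akhiezer
functions. Iliev \cite{I1} proved the bispectrality of a quite different
family, due to Gasper and Rahman, and asked for a classification of
multivariable orthogonal polynomials satisfying $q$-difference equations. We
know of no earlier result which restricts the form of an \emph{arbitrary}
bispectral system of partial $q$-difference operators. This is the subject of
the present paper.

\begin{problem}
To describe the systems of equations
\begin{equation}\label{1.1}
L_i\Psi(x,z)=f_i(z)\Psi(x,z),\qquad B_j\Psi(x,z)=g_j(x)\Psi(x,z),
\end{equation}
which have a solution $\Psi\neq0$. Here $x,z\in(\C^*)^n$, the $L_i$ and the
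$B_j$ are finitely many $q$-difference operators with rational coefficients,
in $x$ and in $z$ respectively, and the $f_i$ and $g_j$ are Laurent
polynomials such that the maps $z\mapsto(f_i(z))$ and $x\mapsto(g_j(x))$ are
proper.
\end{problem}

Properness is the analogue of taking $z+z^{-1}$ as an eigenvalue. It holds for
the solutions in \cite{HI} and for the three families of polynomials just
mentioned, and it excludes confluent cases such as the $q$-Toda chain.

Our answer concerns the algebra $\cB$ of all operators in $x$ whose action on
$\Psi$ can be reproduced by an operator in $z$. This algebra, which contains
the $L_i$ and the $g_j$, is the main tool in \cite{BHY} and \cite{CY}. To see
what to expect, recall that the known polynomials are orthogonal for weights
of the form
\begin{equation}\label{1.2}
\prod_{\alpha}(x^{\alpha};q)_{\infty}\Big/
\prod_{k}(a_kx^{\chi_k};q)_{\infty},
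\end{equation}
where $\alpha$ runs over a root system, and that in each case
\begin{equation}\label{1.3}
\sum_k\la\chi_k,\lambda\ra^2=\sum_{\alpha}\la\alpha,\lambda\ra^2
\quad\text{for all }\lambda.
\end{equation}
For the Askey-Wilson weight, \eqref{1.3} is the identity
$8\cdot1^2=2\cdot2^2$.

The main result, Theorem \ref{th6.5}, says that this pattern is forced by
\eqref{1.1}. Every solution determines a finite group $W$ under which all the
operators of $\cB$ are invariant. The algebra $\cB$ is a Darboux transform of
what we call a \emph{residue algebra}, which is attached to divisors of the
kind that occur in \eqref{1.2}. Moreover, these divisors satisfy the
\emph{balancing condition} \eqref{6.4}, of which \eqref{1.3} is a special
case. Once the group and its lattices are fixed, only finitely many families
of such algebras occur (Corollary \ref{co6.6}). By a Darboux transform of an
algebra we mean the ring of operators preserving a module which differs from a
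standard one along a single hypersurface. This is the point of view of
Cannings and Holland \cite{CH}, and of Berest and Chalykh \cite{BC} in several
variables.

Residue descriptions of double affine Hecke algebras are due to Ginzburg,
Kapranov and Vasserot \cite{GKV}. Similar descriptions are used for the
quantized Coulomb branches of Braverman, Finkelberg and Nakajima \cite{BFN};
see \cite{Kl}, \cite{Ga}. When the $\chi_k$ are the weights of a
representation, \eqref{1.3} expresses the vanishing of the beta function of an
$\mathcal N=2$ gauge theory \cite{BT}. Physicists expect such theories to have
dualities, with kernels which are bispectral; see for instance \cite{GT}. All
these works start from a root system. Our theorem goes in the opposite
direction.

Section \ref{se2} constructs the group $W$. It leads to the setting of Galois
rings, introduced by Futorny and Ovsienko \cite{FO}. Section \ref{se3} shows
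that leading terms of operators can be compared directly between the $x$ and
the $z$ pictures, in the spirit of the tropical points of Fock and Goncharov
\cite{FG}. Section \ref{se4} shows that membership in $\cB$ can be tested
along divisors. The residue algebra is built in Section \ref{se5}. There we
borrow from Webster \cite{We1}, \cite{We2} the passage to a non-symmetric
order and the use of a category of chambers, and we use a connectedness
argument familiar from the Ore-Sato theorem on hypergeometric terms. Section
\ref{se6} contains the balancing condition and the main result. Section
\ref{se7} works out some cases. Section \ref{se8} treats the case where $W$ is
trivial, which extends to several variables the solitons of \cite{HI} and
\cite{NC}.

We stress what is not proved. We do not decide which balanced residue algebras
actually come from a solution. Nor, except in Section \ref{se8}, do we
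determine the position of the $L_i$ inside $\cB$. Since the theorem applies in
both $x$ and $z$, these are now questions about dualities between balanced
residue algebras.

\section{The hidden Weyl group}\label{se2}

Throughout, $0<q<1$. For $\lambda\in\Z^n$ put
$E^{\lambda}h(x)=h(q^{\lambda}x)$. Let $\cD$ be the algebra of finite sums
$b=\sum b_{\lambda}(x)E^{\lambda}$ with $b_{\lambda}\in\C(x)$. The
\emph{support} of $b$ is the set of $\lambda$ with $b_\lambda\ne0$. A prime
marks the corresponding objects in the variables $z$, and each statement below
has a primed counterpart. A product of vector spaces means the span of the
products.

We fix a solution of \eqref{1.1}. We only require $\Psi$ to be a nonzero
element of a $\C(x,z)$-vector space on which the $2n$ shifts act as commuting
semilinear bijections. This covers meromorphic functions of $\log x$ and
$\log z$. It also covers families of polynomials in $z$ indexed by points
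$x=q^k$, if we identify two families that agree outside a proper algebraic
subset. Properness means that $\C[x^{\pm1}]$ is a finite module over the
algebra generated by the $g_j$, and similarly for the $f_i$.

\begin{lemma}\label{le2.1}
No nonzero element of $\cD$ annihilates $\Psi$. The shifts of $\Psi$ in $x$
and $z$ span a finite-dimensional space $\cM$ over $\C(x,z)$.
\end{lemma}

\begin{proof}
Let $\cD_{\le m}$ be the space of operators supported in $[-m,m]^n$. If
$P\Psi=0$ with $P\neq0$, then $\dim_{\C(x)}\cD_{\le m}\Psi=O(m^{n-1})$. But
this space contains $h\Psi$ for all polynomials $h$ of degree at most $cm$ in
the $f_i$, for some $c>0$, and $n$ of the $f_i$ are algebraically independent.
This is a contradiction.

The same count, applied to the vectors $hP_k\Psi$, bounds the number of
elements $P_k\Psi\in\cD\Psi$ which can be independent over $\C(x,z)$. Hence
$\Psi$ satisfies a linear recurrence over $\C(x,z)$ in each of the $2n$ shifts
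separately, which gives the second assertion.
\end{proof}

We can therefore define
\begin{equation}\label{2.1}
\cB=\{b\in\cD:\ b\Psi=b'\Psi\text{ for some }b'\in\cD'\},\qquad
\cK=\cB\cap\C(x),
\end{equation}
and $b\mapsto b'$ is an anti-isomorphism of $\cB$ onto $\cB'$.

\begin{lemma}\label{le2.2}
The ring $\cK$ consists of Laurent polynomials. In particular, it is finitely
generated and $\C[x^{\pm1}]$ is finite over it.
\end{lemma}

\begin{proof}
For a prime divisor $D$ in the $x$-torus, let $O_D\subset\C(x,z)$ be the local
ring of $D\times(\C^*)^n$. For all but finitely many $D$, the $O_D$-lattice
spanned by a fixed basis of $\cM$ is stable under $\cD'$. Every divisor has
infinitely many $q$-translates, and $E^{\lambda}$ commutes with $\cD'$. So
there is a $\cD'$-stable $O_D$-lattice for every $D$. Multiplying it by a
function of $x$, we can assume that it contains $\Psi$. If $g\in\cK$, it then
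contains all $g^m\Psi$, so $g$ has no pole along $D$.
\end{proof}

Finitely generated subalgebras of $\cD$ have polynomial growth over $\C$,
since the coefficients of words of length at most $m$ have a common
denominator and numerators of degree $O(m^{n+1})$. A domain which is not Ore
contains a free algebra on two generators. Hence $\cB$ has a skew field of
fractions $\cQ\subset\Frac\cD$, to which $b\mapsto b'$ extends. Put
\[
F=\cQ\cap\C(x),\qquad \cA=\cQ\cap\cD.
\]
After ordering $\Z^n$, we can expand the elements of $\Frac\cD$ in
Malcev-Neumann series $\sum b_{\lambda}E^{\lambda}$ \cite[\S14]{La}. If
$F_0\subset\C(x)$ is a subfield of finite index, the maps
$E^{\lambda}:F_0\to\C(x)$ are distinct, hence linearly independent. We shall
use three consequences.
\begin{itemize}
\item[(a)] A left $\C(x)$-subspace of $\cD$ stable under right multiplication
by $F_0$ is spanned by shifts. The same holds with left and right exchanged.
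\item[(b)] An element of $\Frac\cD$ commuting with $F_0$ lies in $\C(x)$.
\item[(c)] If $a\in\Frac\cD$ and $F_0aF_0$ has finite left dimension over
$F_0$, then $a\in\cD$.
\end{itemize}
An \emph{affine automorphism} of a torus is a group automorphism, called its
linear part, followed by a translation.

\begin{theorem}\label{th2.3}
There are a quotient $T$ of $(\C^*)^n$ by a finite subgroup, with function
field $\Bbbk$, a finite group $W$ of affine automorphisms of $T$ with distinct
linear parts, and a $W$-stable lattice $\Lambda\subset\Z^n$ of finite index,
such that $F=\Bbbk^W$ and
\begin{equation}\label{2.2}
\cD_T:=\Bbbk\cA\cong\Bbbk\otimes_F\cA=\bigoplus_{\lambda\in\Lambda}
\cD_{\lambda},
\end{equation}
where $\cD_{\lambda}$ is a $\Bbbk$-line in $\C(x)E^{\lambda}$. The group $W$
acts on $\cD_T$ by ring automorphisms, $w\cD_{\lambda}=\cD_{w\lambda}$, and
$\cA=\cD_T^W$.
\end{theorem}

\begin{proof}
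First, the map $\C(x)\otimes_F\cQ\to\Frac\cD$ is injective. Otherwise take a
shortest relation $\sum h_ia_i=0$, with $h_i\in\C(x)$ independent over $F$,
$a_i\in\cQ$ and $a_1=1$. Its commutator with an element of $F$ is shorter. So
the $a_i$ commute with $F$ and lie in $F$ by (b), which is absurd.

By (a), $\C(x)\cA$ is spanned by the $E^{\lambda}$ with $\lambda$ in some
monoid $\Lambda$. For $\lambda\in\Lambda$, left multiplication by
$E^{\lambda}$ is injective on the finite-dimensional right $\cQ$-space
$\C(x)\cQ$. Hence $E^{-\lambda}=\sum h_ia_i$, where $\{h_i\}$ is a basis of
$\C(x)$ over $F$ and $a_i\in\cQ$. Taking coordinates in this basis commutes
with left and right multiplication by $F$, so $a_i\in\cA$ by (c). Thus
$\Lambda$ is a group. It has rank $n$ by the count in Lemma \ref{le2.1}.

Let $\Omega$ be a Galois closure of $\C(x)$ over $F$. The space
$\Omega\otimes_F\cA$ is a direct sum of lines on which $g\in F$ acts from the
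right by $g(q^{\lambda}x)$, $\lambda\in\Lambda$. The Galois group permutes
these lines. So if $y$ is a conjugate of the point $x$, then for each
$\lambda\in\Lambda$ there is $\kappa\in\Lambda$ with
\begin{equation}\label{2.3}
g(q^{\lambda}x)=g(q^{\kappa}y)\quad\text{for all }g\in F.
\end{equation}
Let $Z\subset(\C^*)^{2n}$ be the variety with generic point $(x,y)$. It is one
of the finitely many $n$-dimensional components of the variety defined by
$g_j(x)=g_j(y)$ for all $j$. By \eqref{2.3}, so is each translate
$(q^{\lambda},q^{\kappa})Z$. Therefore the stabilizer of $Z$ projects onto the
first factor $(\C^*)^n$, and $Z$ is a coset of a subtorus. In other words, a
power of each $y_i$ is a constant times a monomial in $x$.

The constants and the conjugates of the $x_i$ thus generate a group isomorphic
to $\C^*\times\Z^n$. So $\Omega$ is the function field of a torus on which the
Galois group acts by affine automorphisms, and those fixing $\C(x)$ are
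translations. Let $\Bbbk\subset\C(x)$ be the fixed field of the normal
subgroup of all translations in the Galois group, and let $W$ be the quotient
group.

The eigenvalues $E^{\lambda}(g)$ lie in $\Bbbk$, which gives \eqref{2.2} and
shows that $\cD_T$ is a ring. Let $W$ act on the first factor of
$\Bbbk\otimes_F\cA$. Then $w\cD_{\lambda}=\cD_{\kappa}$, where $wE^{\lambda}$
and $E^{\kappa}$ agree on $F$. Hence $E^{-\kappa}wE^{\lambda}$ belongs to $W$.
Comparing linear parts, we get $E^{\kappa}=wE^{\lambda}w^{-1}$ on $\Bbbk$,
that is, $\kappa=w\lambda$. It follows that $w(ah)=w(a)w(h)$ for $a\in\cD_T$
and $h\in\Bbbk$. Since $w$ also commutes with right multiplication by $\cA$,
it is a ring automorphism.
\end{proof}

We write $R=\C[T]$, and $X\subset\Z^n$ for the character lattice of $T$. The
group $W$ acts dually on exponents $\mu$ and on shifts $\lambda$. Since
$H^1(W,T)$ is killed by $|W|$, we can rescale the $x_i$ so that the
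translation parts of the elements of $W$ have finite order. Then
$w(x^{\mu})=x^{w\mu}$ for $\mu$ in a $W$-stable lattice $X_0\subset X$ of
finite index. For $\mu\in X_0$ and $\nu\in X_0'$, we define
$\fg_{\mu},\ff_{\nu}\in\cQ$ by
\begin{equation}\label{2.4}
\fg_{\mu}=\sum_{w\in W}x^{w\mu},\qquad
(\ff_{\nu})'=\sum_{w\in W'}z^{w\nu}.
\end{equation}

\section{Degree functions and duality}\label{se3}

A \emph{degree function} on a skew field is a real function $v$ on the nonzero
elements, zero on $\C^*$, with $v(ab)=v(a)+v(b)$ and
$v(a+b)\le\max(v(a),v(b))$. Its \emph{rank} is the dimension of the $\Q$-span
of its values. For $\xi\in\R^n$ and a Laurent polynomial $h$, let
$\deg_{\xi}h$ be the maximum of $\la\mu,\xi\ra$ over the exponents of $h$, and
extend this to $\C(x)$. The formulas
\[
\deg_{\xi,p}b=\max_{\lambda}\big(\deg_{\xi}b_{\lambda}+\la p,\lambda\ra\big),
\qquad \ord_p=\deg_{0,p},
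\]
define degree functions on $\Frac\cD$. For $a\in\cQ$ we write
$\deg'_{\zeta,p}a$ and $\ord'_pa$ for the corresponding degrees of $a'$. We
call $(\xi,p)$ \emph{generic} if its $2n$ coordinates are independent over
$\Q$.

\begin{proposition}\label{pr3.1}
The set $\cV$ of degree functions of rank $2n$ on $\cQ$ consists of the
restrictions of the $\deg_{\xi,p}$ with $(\xi,p)$ generic. By symmetry, it
also consists of the $\deg'_{\zeta,p}$ with $(\zeta,p)$ generic.
\end{proposition}

\begin{proof}
Let $v\in\cV$. If $b_1,\dots,b_k\in\cB$ have values which are rationally
independent modulo $v(F^*)$, the ordered monomials in them are independent
over $F$. By \eqref{2.2} this forces $k\le n$. So $v|_F$ has rank at least
$n$.

Put $|a|=\exp v(a)$. Given $\lambda\in\Lambda$, choose $0\neq b\in\cA$
supported on $W\lambda$. An element of $FbF$ is determined by its coefficient
of $E^{\lambda}$, so the field $F_{\lambda}=F\cdot E^{\lambda}(F)$ acts on
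$FbF$. The operator norm for this action is finite and submultiplicative, and
it equals $|g|$ on both $g$ and $E^{\lambda}(g)$, for $g\in F$. Every nonzero
commutative Banach ring carries a multiplicative seminorm bounded by its norm
\cite[Theorem 1.2.1]{Be}. We apply this to the completion of $F_{\lambda}$,
use the bound for $g$ and $g^{-1}$, and extend to $\Bbbk$. We obtain an
extension $v_1$ of $v|_F$ such that $v_1\circ E^{\lambda}$ also extends
$v|_F$.

Fix one extension $\tilde v$ of $v|_F$ to $\Bbbk$, and let $G$ be its
stabilizer in $\Lambda\rtimes W$. All extensions are conjugate under $W$, so
we have shown that $\Lambda\subset WGW$. Hence $G\cap\Lambda$ has rank $n$.
Each term of a Laurent polynomial is a linear combination of its translates
under $G\cap\Lambda$. Therefore $\tilde v=\deg_{\xi}$ for some $\xi$, and the
coordinates of $\xi$ are independent over $\Q$.

For such a $\xi$, the $|W|$ conjugates of $\deg_{\xi}$ are distinct, so $F$ is
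dense in $\Bbbk$. If $S\subset\Lambda$ is finite and $W$-stable, it follows
from \eqref{2.2} that the elements of $\cA$ supported in $S$ are dense in
$\bigoplus_{\lambda\in S}\cD_{\lambda}$. Thus $|\cdot|$ extends by continuity
to a multiplicative ultrametric seminorm on $\cD_T$. It does not vanish on the
nonzero elements of $\cD_{\lambda}$, as they are invertible. Each term of
$b\in\cD_T$ is a linear combination of the conjugates $x^{\mu}bx^{-\mu}$, so
$v(b)=\max v(b_{\lambda}E^{\lambda})$. Finally, on one-term operators
$v-\deg_{\xi,0}$ is an additive function of $\lambda$. Hence
$v=\deg_{\xi,p}$, and $(\xi,p)$ is generic because $v$ has rank $2n$.

Conversely, for generic $(\xi,p)$ the same density shows that $\deg_{\xi,p}$
takes the same values on $\cA$ as on $\cD_T$. So it has rank $2n$ on $\cQ$.
\end{proof}

Let $v=\deg_{\xi,p}\in\cV$. Each nonzero $a\in\cQ$ has a leading term
$cx^{\mu(a)}E^{\lambda(a)}$. In the same way, $a'$ has a leading term with
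exponents $\mu'(a),\lambda'(a)$. There is a unique integer
$\omega=\omega_v(a,b)$ such that $v(ab-q^{\omega}ba)<v(ab)$, where
$v(0)=-\infty$. Computing it in the two pictures, we find
\begin{equation}\label{3.1}
\begin{split}
\omega_v(a,b)&=\la\mu(b),\lambda(a)\ra-\la\mu(a),\lambda(b)\ra\\
&=\la\mu'(a),\lambda'(b)\ra-\la\mu'(b),\lambda'(a)\ra.
\end{split}
\end{equation}

Call a nonzero $a\in\cQ$ \emph{almost integral} if there is $a_0\neq0$ with
$a_0a^m\in\cB$ for all $m\ge0$. The elements $\fg_{\mu}$ and $\ff_{\nu}$ are
almost integral. Indeed, they are integral over the rings generated by the
$g_j$ and by the $L_i$ respectively, so a common denominator of finitely many
powers will do. The denominator can equally be put on the right.

\begin{lemma}\label{le3.2}
If $a$ is almost integral and $v\in\cV$, then
\begin{align}
-\ord_{-\mu}a&\le\omega_v(a,\fg_{\mu})\le\ord_{\mu}a,\label{3.2}\\
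-\ord'_{-\nu}a&\le\omega_v(\ff_{\nu},a)\le\ord'_{\nu}a,\label{3.3}
\end{align}
and each bound is attained for some $v$. Consequently,
\begin{equation}\label{3.4}
\ord_{\mu}\ff_{\nu}=\ord'_{\nu}\fg_{\mu},\qquad
\ord_{-\mu}\ff_{\nu}=\ord'_{-\nu}\fg_{\mu}.
\end{equation}
If $\mu\neq0$, then $\ord'_{\nu}\fg_{\mu}\neq0$ for some $\nu$.
\end{lemma}

\begin{proof}
By \eqref{3.1}, $\omega_v(a,\fg_{\mu})=\la w\mu,\lambda(a)\ra$ for some
$w\in W$. For $a\in\cB$ this gives \eqref{3.2}, because the support of $a$ is
$W$-stable. In general, apply this to $a_0a^m$ and let $m\to\infty$. The
bounds are attained if $\xi$ makes $x^{\mu}$ the leading monomial of
$\fg_{\mu}$ and $p$ is a large multiple of a vector close to $\pm\mu$. The
proof of \eqref{3.3} is the same. Comparing the extreme values of
$\omega_v(\ff_{\nu},\fg_{\mu})$ gives \eqref{3.4}.

Suppose that $\ord'_{\nu}\fg_{\mu}=0$ for all $\nu$, and choose $a_0\ne0$ with
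$\fg_{\mu}^ma_0\in\cB$ for all $m$. The supports of the operators
$(\fg_{\mu}^ma_0)'$ are bounded. So the vectors $\fg_{\mu}^ma_0\Psi$ span a
finite-dimensional space over $\C(z)$. Since $a_0\Psi\neq0$, the function
$\fg_{\mu}$ is constant.
\end{proof}

\begin{proposition}\label{pr3.3}
The supports of the $L_i$ are not all contained in a half-space
$\{\lambda:\la\mu,\lambda\ra\le0\}$, $\mu\ne0$. Moreover,
$F=\Frac\cK$, $\cA=F\cB$, and every nonzero two-sided ideal of $\cB$ contains
a nonzero element of $\cK$.
\end{proposition}

\begin{proof}
If the first assertion fails, we can take $\mu\in X_0$. By \eqref{3.2},
$\omega_v(L_i,\fg_{\mu})\le0$ for all $v$. Take $v=\deg'_{\zeta,M\nu}$ with
$(\zeta,\nu)$ generic and $M$ a large integer. Then
$\kappa=\lambda'(\fg_{\mu})$ is determined by
$\la\nu,\kappa\ra=\ord'_{\nu}\fg_{\mu}$, so it does not depend on $\zeta$. As
$\zeta$ varies, \eqref{3.1} shows that all exponents of all the $f_i$ pair
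nonpositively with $\kappa$. Properness gives $\kappa=0$. Thus
$\ord'_{\nu}\fg_{\mu}=0$ for a dense set of $\nu$, hence for all $\nu$,
contrary to Lemma \ref{le3.2}.

Put $F_0=\Frac\cK$. For $b\in\cB$, the space $F_0b\cK$ is finite-dimensional
over $F_0$, so right multiplication by a nonzero element of $\cK$ is bijective
on it. Hence $F_0b\cK=F_0bF_0$, and likewise $\cK bF_0=F_0bF_0$. So
$\cA_0=F_0\cB=\cB F_0$ is a ring. By (a), both $\C(x)\cB$ and $\cB\,\C(x)$ are
spanned by the $E^{\lambda}$ with $\lambda$ in one monoid. This monoid lies in
no half-space, so it is a group. The series expansions of elements of $\cQ$
are supported in it, so it equals $\Lambda$. In particular, for
$0\neq b\in\cB$ there is $c\in\cB$ such that the coefficient $(bc)_0$ of $E^0$
is nonzero.

The ring $F_0\otimes F_0$ acts on $\C(x)E^{\lambda}$ through its quotient by a
maximal ideal, and the ideal for $\lambda=0$ differs from all the others. By
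the Chinese remainder theorem,
\[
b_0\in F_0b\cK\cap\C(x)\subset F_0\qquad\text{for }b\in\cB.
\]
This proves the assertion about ideals. If $h\in F$, we can choose $b\in\cB$
with $hb\in\cB$ and $b_0\neq0$. Then $h=(hb)_0/b_0\in F_0$, so $F=F_0$.
Finally, $\cA_0\subset\cA$ have the same $\C(x)$-span, so they are equal by
the first paragraph of the proof of Theorem \ref{th2.3}.
\end{proof}

One consequence will be used twice:
\begin{equation}\label{3.5}
\text{if }b\in\cA\text{ and }b'\in\cD',\text{ then }b\in\cB.
\end{equation}
Indeed, $gb\in\cB$ for some nonzero $g\in\cK$, and
$gb\Psi=b'g'\Psi=gb'\Psi$.

\begin{lemma}\label{le3.4}
For each $\nu\in X_0'$ there are $\xi=\xi(\nu)\in\Lambda$ and $p,p^*\in\R^n$
such that, on $\cQ$,
\begin{equation}\label{3.6}
\ord'_{\nu}=\deg_{\xi,p},\qquad \ord'_{-\nu}=\deg_{-\xi,p^*}.
\end{equation}
For all $\mu\in\R^n$,
\begin{equation}\label{3.7}
\ord_{\mu}\ff_{\pm\nu}=\max_{w\in W}\la\mu,\pm w\xi\ra.
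\end{equation}
The vectors $w\xi(\nu)$, with $w\in W$ and $\nu\in X_0'$, span $\R^n$.
\end{lemma}

\begin{proof}
By Proposition \ref{pr3.1}, $\ord'_{\nu}$ is a pointwise limit of degree
functions $\deg_{\xi_k,p_k}$. Their values on the $\fg_{\mu}$ are bounded, so
the $\xi_k$ are bounded. Their values on the $L_i$ are bounded, so the $p_k$
are bounded by Proposition \ref{pr3.3}. Passing to a subsequence, we get
$\ord'_{\nu}=\deg_{\xi,p}$. In the same way,
$\ord'_{-\nu}=\deg_{\xi^*,p^*}$.

The first equation in \eqref{3.4} gives
$\ord_\mu\ff_\nu=\max_w\la\mu,w\xi\ra$, first for $\mu\in X_0$ and then for
all $\mu$ by homogeneity and continuity. The second then shows that
$\xi^*\in-W\xi$. Composing $\deg_{\xi^*,p^*}$ with an element of $W$ preserves
its form on $\cD_T$ and its restriction to $\cA$. So we can take
$\xi^*=-\xi$, and \eqref{3.6} and \eqref{3.7} follow. The slopes of the
piecewise linear function $\mu\mapsto\ord_{\mu}\ff_{\nu}$ lie in $\Lambda$, so
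$\xi\in\Lambda$. The last assertion follows from the last assertion of Lemma
\ref{le3.2}.
\end{proof}

\section{Removing singularities of codimension two}\label{se4}

In one variable, a denominator can only be needed along a divisor. The next
proposition shows that this remains true for $\cB$ in any dimension.

\begin{proposition}\label{pr4.1}
Let $b\in\cA$, and suppose that $Jb\subset\cB$ for an ideal $J\subset\cK$ with
$\dim\cK/J\le n-2$. Then $b\in\cB$.
\end{proposition}

\begin{proof}
Let $E_1',\dots,E_n'$ be the elementary shifts in $z$. Fix $i$, let $\cS$ be
the skew field generated by $\C(z)$ and the $E'_j$ with $j\neq i$, and put
$\cP_i=\cS[(E_i')^{\pm1}]$. In the series expansion of an element of $\cP_i$
the exponent of $E_i'$ is bounded, so $\bigcap_i\cP_i=\cD'$. By \eqref{3.5},
it is enough to prove that $b'\in\cP_i$.

The left $\cS$-space $U=\Frac\cD'/\cP_i$ is a $\cB$-module under
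$a\cdot u=ua'$. For $0\ne g\in\cK$, the kernel of $g$ on $U$ is
$\cP_i(g')^{-1}/\cP_i$. Its dimension over $\cS$ is the difference between the
highest and lowest exponents of $E_i'$ in $g'$. Thus
\begin{equation}\label{4.1}
\dim_{\cS}\ker g=O(m)\quad\text{if $g\neq0$ has degree at most $m$ in the
$g_j$.}
\end{equation}
For $u\in U$, let $\Supp u\subset\operatorname{Spec}\cK$ be the variety of its
annihilator, and let $\pi:T\to\operatorname{Spec}\cK$ be the natural finite
map. For $a\in\cB$, the bimodule $\cK a\cK$ is supported on the pairs
$(\pi(x),\pi(q^{\lambda}x))$ with $a_{\lambda}\neq0$. Hence
\begin{equation}\label{4.2}
\Supp(a\cdot u)\subset\bigcup_{a_{\lambda}\neq0}
\pi\big(q^{-\lambda}\pi^{-1}(\Supp u)\big).
\end{equation}

Suppose that $b'\notin\cP_i$. Its class is killed by $J$. Choose $u\neq0$ in
$U$ with $\delta=\dim\Supp u$ minimal, so that $\delta\le n-2$. By
\eqref{4.2}, each associated prime of the $\cK$-module $\cB\cdot u$ defines a
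variety of dimension $\delta$, contained in the image of a translate of
$\pi^{-1}(\Supp u)$.

There are only finitely many such primes. Indeed, the polynomials of degree at
most $m$ in the $g_j$ form a space of dimension at least $cm^n$, and vanishing
on one translate of $\pi^{-1}(\Supp u)$ imposes $O(m^{n-2})$ conditions on
them. If there were infinitely many primes, some nonzero $g$ in this space
would belong to $c_1m^2$ of them, with $c_1>0$. Vectors whose annihilators are
distinct primes of the same dimension are independent over $\cS$, and this
contradicts \eqref{4.1}.

Let $Y\subset T$ be the preimage of the union of these finitely many
varieties. The $\lambda$ with $\dim(Y\cap q^{-\lambda}Y)=\delta$ lie in
finitely many cosets of subgroups of $\Lambda$ of infinite index. So some
$W$-orbit in $\Lambda$ avoids them. Take $0\neq a\in\cB$ supported on this
orbit. By \eqref{4.2} and the minimality of $\delta$, the operator $a$ kills
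$\cB\cdot u$. The annihilator of $\cB\cdot u$ is therefore a nonzero two-sided
ideal. By the primed version of Proposition \ref{pr3.3}, we get $uf(z)=0$ for
some $f\neq0$. As $f$ is invertible in $\cP_i$, this gives $u=0$, a
contradiction.
\end{proof}

\section{Residue algebras}\label{se5}

\subsection{The definition}
Put
\[
\hW=\Lambda\rtimes W,\qquad
\cE=\cD_T\rtimes W=\bigoplus_{w\in\hW}\cE_w,\qquad
e=\frac1{|W|}\sum_{w\in W}w.
\]
Each $\cE_w$ is a line over $\Bbbk$, whose elements are said to have
\emph{degree} $w$. They satisfy $ah=w(h)a$ for $h\in\Bbbk$. We have
$e\cE e=\cA e$. The group $\hW$ acts on $T$ by the rule
$(wh)(x)=h(w^{-1}x)$. Through the map $x\mapsto\log|x|/\log q^{-1}$, it acts
faithfully on $\R^n$. Here $W$ acts linearly and $\lambda\in\Lambda$ acts as
the translation by $\lambda$. We fix a $W$-invariant Euclidean structure.

From now on, a divisor means a prime divisor $D$ of $T$, and $R_D$ is its
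local ring. We call $D$ \emph{toric} if it has an equation
\[
t_D=x^{\chi_D}-c_D,\qquad \chi_D\in X\text{ primitive},\quad c_D\in\C^*.
\]
Its image in $\R^n$ is then a hyperplane $H_D$, and we say that $D$
\emph{separates} two sets if $H_D$ does. The stabilizer of a divisor in
$\Lambda$ has rank $n-1$ if the divisor is toric, and smaller rank otherwise.
If some $w\neq1$ in $\hW$ fixes $D$ pointwise, then $D$ is toric and $w$ is
the reflection in $H_D$. In this case we write $w=s_D$ and call $D$ a
\emph{reflection divisor}. There are finitely many orbits of these. The sign
$\doteq$ denotes equality up to a unit of $R$.

\begin{definition}\label{de5.1}
A multiplicity function is a $\hW$-invariant function $N$ on toric divisors,
with values in $\{-2,0,1,2,\dots\}$, which vanishes outside finitely many
orbits, and such that the divisors with $N_D=-2$ are reflection divisors.
These are called the mirrors.

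A subalgebra $\cH\subset\cE$ is a residue algebra of type $N$ if it has the
following form. There are a point $\eta\in\R^n$, lying on no $H_D$ with
$N_D\neq0$, and nonzero elements $u_w\in\cE_w$, such that
\begin{equation}\label{5.1}
u_wu_y=c(w,y)u_{wy},\qquad c(w,y)\doteq\prod t_D^{N_D},
\end{equation}
the product being over the $D$ with $N_D>0$ which separate $w\eta$ from both
$\eta$ and $wy\eta$. On each mirror $D$ there is a regular function $\phi_D$
with $\phi_D^2=c(s_D,s_D)|_D$. The algebra $\cH$ consists of all finite sums
$\sum b_wu_w$ such that the $b_w\in\Bbbk$ are regular except for simple poles
along mirrors, and
\begin{equation}\label{5.2}
c(s_D,w)\,t_Db_w+\phi_D\,t_Db_{s_Dw}=0\quad\text{on }D,
\end{equation}
for every mirror $D$ and every $w\in\hW$.
\end{definition}

The model is \cite[Definition 1.3]{GKV}. There $u_w$ is the group element $w$
multiplied by the factors prescribed by the vanishing conditions, and
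\eqref{5.2} says that two residues are opposite.

\subsection{The residue algebra of a solution}

\begin{theorem}\label{th5.2}
There are a residue algebra $\cH\subset\cE$ and a nonzero $\theta\in\cK$ such
that
\begin{equation}\label{5.3}
\theta\cB\theta e\subset\cH,\qquad \theta e\cH e\theta\subset\cB e.
\end{equation}
\end{theorem}

The idea is that a Darboux transformation changes an algebra only along
finitely many divisors. So we read off $\cH$ from the behaviour of $\cB$ along
distant divisors.

\begin{proof}
\emph{Step 1. A non-symmetric order.} The ring $R^W$ is finite over $\cK$ and
has the same field of fractions. Choose $0\neq\theta_0\in\cK$ with
$\theta_0R^W\subset\cK$, and put
\[
\cH_0=R+R\,\theta_0\cB\theta_0e\,R.
\]
Since $eRe=R^We$, this is a ring, and
\begin{equation}\label{5.4}
e\cH_0e\subset(R^W+\cB)e.
\end{equation}
From $\Bbbk\cB=\cD_T$ and $\Bbbk eR=\Bbbk\rtimes W$ we get $\Bbbk\cH_0=\cE$.
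Also $\cH_0\cap\Bbbk=R$. Indeed, if $h\in\cH_0\cap\Bbbk$, then \eqref{5.4} and
Lemma \ref{le2.2} show that all power sums of the $W$-conjugates of $h$ lie in
$R^W$, so $h$ is integral over $R$.

It follows that $\cH_0\cap\cE_w$ is a nonzero fractional ideal of $R$, because
its product with $\cH_0\cap\cE_{w^{-1}}$ lies in $R$. Since $R$ is factorial,
there is $\epsilon_w\in\cE_w$ with $R_D\cH_0\cap\cE_w=R_D\epsilon_w$ for all
$D$.

\emph{Step 2. Localization.} Right multiplication by $h\in R$ preserves
$R_D\cH_0$ and acts on $\cE_w$ by the scalar $w(h)$. For $w\neq y$, the
functions $w(h)$ and $y(h)$ agree on $D$ for all $h$ only if $D$ is a
reflection divisor and $y=s_Dw$. By the Chinese remainder theorem, $R_D\cH_0$
is the direct sum of its homogeneous parts if $D$ is not a reflection divisor.
Otherwise it is the direct sum of its intersections with the spaces
$\cE_w+\cE_{s_Dw}$. Put
\[
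\bH_0(D,D')=R_D\cH_0\cap\bigoplus_{wD'=D}\cE_w.
\]
If $h$ does not vanish on $D'$, right multiplication by $h$ acts on this space
with eigenvalues in $R_D^{\times}$, so it is invertible there. Hence
$\bH_0(D,D')$ is a right $R_{D'}$-module, and
$\bH_0(D,D')\bH_0(D',D'')\subset\bH_0(D,D'')$. We regard $\bH_0(D,D')$ as the
space of morphisms from $D'$ to $D$ in a category. For fixed $w$, the element
$\epsilon_w$ is an isomorphism $w^{-1}D\to D$ unless $D$ is one of the
finitely many zeros of $\epsilon_w\epsilon_{w^{-1}}$.

\emph{Step 3. Distant divisors.} Fix a basis $\lambda_1,\dots,\lambda_n$ of
$\Lambda$. Call $D$ \emph{bad} if one of the $\epsilon_{\pm\lambda_i}$ fails
to be an isomorphism onto $D$. There are finitely many bad divisors. A
\emph{wall} is a reflection divisor, or a toric divisor in the $\hW$-orbit of
a bad one. An \emph{oriented divisor} $\bD$ is either a wall $D$ together with
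a side of $H_D$, or a divisor which is not a wall. Given a finite set $S$ of
divisors, call $\bD$ \emph{good} if $D\notin S$ and, when $D$ is a wall, the
chosen side contains the origin. We claim that, for suitable $S$,
\begin{equation}\label{5.5}
\parbox{0.8\textwidth}{if $\bD$ and $w\bD$ are good, there is an isomorphism
$D\to wD$ of degree $w$.}
\end{equation}

Consider one of the finitely many orbits $\Lambda D_0$ containing a wall or a
bad divisor, and let $V\subset\R^n$ be the span of the stabilizer of $D_0$.
The set of $\lambda$ with $\lambda D_0$ bad lies within bounded distance of
$V$. Two lattice points far from $V$ can be joined by a path with steps
$\pm\lambda_i$ avoiding this set, provided that they lie on the same side of
$V$ when $V$ is a hyperplane. In that case $D_0$ is a wall, and the side of
$V$ containing a distant $\lambda$ determines the side of $H_{\lambda D_0}$
containing the origin. We put in $S$ the finitely many $\lambda D_0$ with
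$\lambda$ not far from $V$. Composing isomorphisms along paths, we obtain
\eqref{5.5} for $w\in\Lambda$. For general $w$, there are infinitely many
translates $\lambda\bD$ such that $\lambda\bD$ and $w\lambda\bD$ are good. For
one of them, $\epsilon_w$ is an isomorphism $\lambda D\to w\lambda D$.
Composing it with two translations proves \eqref{5.5}.

\emph{Step 4. The new algebra.} For each $\bD$ choose a good translate
$\bD^+=\lambda\bD$ and $0\neq\tau_{\bD}\in\cE_{\lambda}$, with $\tau_{\bD}=1$
if $\bD$ is good. Put
\[
\bH(\bD,\bD')=\tau_{\bD}^{-1}\,\bH_0(D^+,D'^+)\,\tau_{\bD'}.
\]
In this category there is an isomorphism $\bD\to w\bD$ of degree $w$ for
\emph{all} $\bD$ and $w$, by \eqref{5.5}. If $\bD_{\pm}$ are the two
orientations of a wall $D$, the morphisms $\bD_{\pm}\to\bD_{\mp}$ which lie in
$\Bbbk$ form free $R_D$-modules of rank one. Let $m_D\ge0$ be the order along
$D$ of the product of two generators. Put $m_D=0$ if $D$ is not a wall. Then
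$m_D$ is $\hW$-invariant.

The hyperplanes of the walls cut $\R^n$ into chambers. A chamber $C$ gives an
orientation $D^C$ of each divisor, and $D^C$ is good for all but finitely many
$D$. Let $\cH(C,C')$ be the set of elements of $\cE$ whose component in
$\bigoplus_{wD'=D}\cE_w$ lies in $\bH(D^C,D'^{C'})$, for all $D$ and $D'$.
Then
\[
\cH(C,C')\cH(C',C'')\subset\cH(C,C''),\qquad
\cH(C,C')\cap\cE_w=R\,u_w^{CC'},
\]
where $u_w^{CC'}$ generates the morphisms of degree $w$ at every $D$. Using
the isomorphisms above, we can compare products of these generators with
products of morphisms in $\Bbbk$ between $D^C$, $D^{wC'}$ and $D^{wyC''}$.
This gives
\begin{equation}\label{5.6}
u_w^{CC'}u_y^{C'C''}\doteq\Big(\prod t_D^{m_D}\Big)u_{wy}^{CC''},
\end{equation}
with the product over the walls separating $wC'$ from both $C$ and $wyC''$.
Fix a chamber $C_0$ whose closure contains the origin. We take
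$\eta\in C_0$, $\cH=\cH(C_0,C_0)$ and $u_w=u_w^{C_0C_0}$.

\emph{Step 5. Mirrors.} Call $D$ a mirror if some $\bH(\bD,\bD')$ is not the
sum of its homogeneous parts. This property is $\hW$-invariant. By Step 2, a
mirror is a reflection divisor, with reflection $s$ say, and there is a
morphism in some $\cE_w+\cE_{sw}$ whose two terms are not morphisms. One of
$w$ and $sw$ maps $\bD'$ to $\bD$. Composing with the inverse of the
corresponding isomorphism, we obtain an endomorphism $b=a+a_s$ of $\bD$, with
$a\in\Bbbk\setminus R_D$ and $a_s\in\cE_s$.

Choose a uniformizer $t$ of $R_D$ with $s(t)=-t$. Then $tb+bt=2ta$ lies in
$R_D$, so $ta$ is a unit. We may thus assume that $b=t^{-1}(1-\sigma)$, where
$\sigma$ is an endomorphism of degree $s$. Now
\[
b^2=t^{-2}(1+\sigma)(1-\sigma)=t^{-2}(1-\sigma^2)
\]
is an endomorphism in $\Bbbk$, so it lies in $R_D$. Hence $\sigma^2=1$ on $D$,
and $\sigma$ is an automorphism. As $s$ exchanges the two orientations of $D$,
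this implies $m_D=0$. So all the $u_w^{CC'}$ are isomorphisms at $D$. The same
computation of $tb+bt$, followed by subtraction of a multiple of
$t^{-1}(1-\sigma)$, shows that the endomorphisms of $\bD$ in $\Bbbk+\cE_s$ are
exactly the elements
\begin{equation}\label{5.7}
a+a_1\sigma\quad\text{with}\quad a,a_1\in t^{-1}R_D,\quad a+a_1\in R_D.
\end{equation}

Take $\bD=D^{C_0}$ and write $u_s=\phi\sigma$. Then $\phi_D=\phi|_D$ satisfies
$\phi_D^2=u_s^2|_D$, so it is regular on $D$. Since
\[
b_wu_w+b_{sw}u_{sw}=\big(b_w+b_{sw}c(s,w)^{-1}\phi\,\sigma\big)u_w,
\]
condition \eqref{5.7} becomes \eqref{5.2}. Put $N_D=-2$ for mirrors and
$N_D=m_D$ otherwise. By \eqref{5.6}, $\cH$ is a residue algebra of type $N$.

\emph{Step 6. Comparison.} Choose $0\neq g\in\cK$ vanishing to high order on
the finitely many $D$ for which $\bD=D^{C_0}$ is not good. Then
$\tau_{\bD}g\in\bH_0(D^+,D)$ and $g\tau_{\bD}^{-1}\in\bH_0(D,D^+)$ for all
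$D$. It follows that
\[
g\cH_0g\subset\cH,\qquad g\cH g\subset\bigcap_DR_D\cH_0.
\]
With $\theta=\theta_0g$, the first inclusion in \eqref{5.3} is now clear. Let
$a\in\cH$ and write $eae=\bar ae$ with $\bar a\in\cA$. The ideal of all
$h\in R$ with $hgag\in\cH_0$ vanishes on no divisor, so its intersection $J$
with $\cK$ has codimension at least two. By \eqref{5.4},
$J\theta_0g\bar ag\subset\cB$. Proposition \ref{pr4.1} gives
$\theta_0g\bar ag\in\cB$, which proves the second inclusion.
\end{proof}

\section{Algebras of Askey-Wilson type}\label{se6}

In this section we prove the balancing condition and then state the main
result. We keep the notation of the preceding proof.

\subsection{Leading terms and Gaussians}
Let $r_w^{CC'}$ be the element $u_w^{CC'}$ divided on the left by the product
of the $t_D$ over the mirrors separating $C$ from $wC'$. Put
$r_w=r_w^{C_0C_0}$. From \eqref{5.6} we get
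\begin{equation}\label{6.1}
r_w^{CC'}r_y^{C'C''}\doteq\Big(\prod t_D^{N_D}\Big)r_{wy}^{CC''},
\end{equation}
with the product over all walls separating $wC'$ from both $C$ and $wyC''$.
This explains the value $-2$ on mirrors. Let $\ell(w)$ be the number of
hyperplanes of mirrors separating $C_0$ from $wC_0$. The next lemma adapts
\cite[Lemma 2.8]{GKV}.

\begin{lemma}\label{le6.1}
For every $w\in\hW$, the algebra $\cH$ contains an element which is the sum of
$r_w$ and of terms of degrees $y$ with $\ell(y)<\ell(w)$ and
$y(0)\in\conv(W\cdot w(0))$.
\end{lemma}

\begin{proof}
Take a minimal gallery of chambers $C_0,C_1,\dots,C_k=wC_0$. If no mirror
separates $C_{i-1}$ from $C_i$, put
$a_i=r_1^{C_{i-1}C_i}\in\cH(C_{i-1},C_i)$.

Otherwise $C_i=sC$, where $C=C_{i-1}$ and $s=s_i$ is a reflection. The mirrors
between these chambers are disjoint, as they are cosets of one subtorus. On
each of them, Step 5 provides a regular square root of $(u_s^{CC})^2$. Choose
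$\phi\in R$ restricting to these functions. By \eqref{5.7},
$(\prod t_D)^{-1}(u_s^{CC}-\phi)$ belongs to $\cH(C,C)$, the product being
over these mirrors. Multiplying on the right by $u_s^{C,sC}$, and on the left
by a unit, we get $a_i\in\cH(C_{i-1},C_i)$ equal to $r_1^{C_{i-1}C_i}$ plus a
term of degree $s_i$.

Expand the element $a_1\cdots a_k\,u_w^{wC_0,C_0}$ of $\cH$. No wall is
crossed twice, so by \eqref{6.1} the product of the first terms is $r_w$, up
to a unit. The other terms have degrees $y=s_{i_1}\cdots s_{i_j}w$, with
$i_1<\dots<i_j$. The mirror reflections generate an affine reflection group.
By the subword description of its Bruhat order \cite[5.9, 5.10]{Hu}, each such
$y$ is reached from $w$ by one or more steps $y\mapsto s_Dy$, where the mirror
$D$ separates $C_0$ from $yC_0$. Such a step lowers $\ell$. Since $H_D$ meets
the segment $[0,y(0)]$, the step moves $y(0)$ to a point of the segment
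joining it to its image under the linear part of $s_D$. This proves the lemma.
\end{proof}

Choose a $W$-invariant positive definite form $\gamma$ on $\R^n$ such that
$\gamma\lambda:=\gamma(\lambda,\cdot)$ lies in $2X_0$ for all
$\lambda\in\Lambda$.

\begin{lemma}\label{le6.2}
Multiplication of $\cE_y$ by
$G_y=q^{\gamma(\lambda,\lambda)/2}x^{\gamma\lambda}$, where $\lambda=y(0)$,
defines an automorphism $\Gamma$ of $\cE$ which fixes $\Bbbk$ and $e$, and
$\Gamma\cH=\cH$.
\end{lemma}

\begin{proof}
One checks that $G_{wy}=G_w\,w(G_y)$. The same is true with $\gamma/2$ in
place of $\gamma$, so $G$ is the square of a cocycle. On a mirror $D$ this
gives $G_{s_D}=1$, and hence $G_{s_Dy}=G_y$. Thus \eqref{5.2} is preserved.
\end{proof}

\subsection{The balancing condition}
Fix $\nu\in X_0'$, and let $\xi,p,p^*$ be as in Lemma \ref{le3.4}. Assume that
$\xi\neq0$. Define the \emph{width} of a nonzero $a\in\cD_{\lambda}$ by
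\[
\wdt(a)=\deg_{\xi,p}a+\deg_{-\xi,p^*}a.
\]
It is additive on products. It is nonnegative on $R$, zero on units of $R$,
and $\wdt(t_D)=|\la\chi_D,\xi\ra|$.

Let $W_{\xi}$ be the stabilizer of $\xi$, and let $V_{\xi}$ be the subspace
that it fixes. Choose an open cone $U\subset V_{\xi}$ around $\xi$, so small
that for $\lambda\in U$ we have
\begin{equation}\label{6.2}
\gamma(\xi,w\lambda)<\gamma(\xi,\lambda)\ \text{ for }w\in W\setminus W_{\xi},
\qquad \la\chi_D,\lambda\ra\la\chi_D,\xi\ra\ge0\ \text{ for all walls }D.
\end{equation}
In particular, the stabilizer of $\lambda\in U$ is $W_{\xi}$. We now estimate
the width of $r_{\lambda}$ from above and from below.

\begin{lemma}\label{le6.3}
The numbers $\wdt(r_{m\xi})$ and $\wdt(r_{-m\xi})$, $m\ge1$, are bounded
above.
\end{lemma}

\begin{proof}
Choose $a_0\neq0$ such that $P_m=a_0\ff_{\nu}^m\in\cB$ for all $m$. The
numbers $\ord'_{\pm\nu}P_m$ do not depend on $m$. By \eqref{3.6}, the widths
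of all terms of all the $P_m$ have a common upper bound.

By \eqref{3.7}, the convex hull of the support of $P_m$ is the sum of a fixed
polytope and $m\conv(W\xi)$. Let $\lambda$ be a point of the support of
maximal Euclidean norm. It is a vertex of this sum, so after applying an
element of $W$ we have $\lambda=m\xi+O(1)$.

Write $\theta P_m\theta e=\sum b_wu_w\in\cH$. If $b_{\lambda}$ has a pole
along a mirror $D$, then \eqref{5.2} shows that the point $s_D(\lambda)$ is in
the support of $P_m$. Hence $|s_D(\lambda)|\le|\lambda|$, which means that
$H_D$ meets the segment $[0,\lambda]$. So either $D$ separates $C_0$ from
$\lambda C_0$, or $H_D$ passes through $0$ or $\lambda$. The number of walls
of the latter kind is bounded. Thus $b_{\lambda}u_{\lambda}$, multiplied by
boundedly many $t_D$, lies in $Rr_{\lambda}$. It follows that
$\wdt(r_{\lambda})$ is bounded above. By \eqref{6.1}, it differs from
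$\wdt(r_{m\xi})$ by a bounded amount. The same argument with $-\nu$ treats
$r_{-m\xi}$.
\end{proof}

\begin{lemma}\label{le6.4}
The numbers $\wdt(r_{\lambda})$ and $\wdt(r_{-\lambda})$,
$\lambda\in U\cap\Lambda$, are bounded below.
\end{lemma}

\begin{proof}
We first construct an element of $\cB$ whose term of degree $\lambda$ has
small width. Choose $w=w_1\lambda w_2$ in the double coset $W\lambda W$ with
$\ell(w)$ minimal, and let $a\in\cH$ be given by Lemma \ref{le6.1}. Then $r_w$
is the only term of $a$ with degree in this double coset. Put
$\rho=w_1^{-1}r_ww_2^{-1}\in\cD_{\lambda}$. Each element $y\in W$ is a fixed
rational multiple of $r_y$. Moreover, the extra factors given by \eqref{6.1}
in $r_{w_1^{-1}}r_wr_{w_2^{-1}}$ come from walls through $0$ or $\lambda$.
Hence $\wdt(\rho)=\wdt(r_{\lambda})+O(1)$.

For a monomial $h\in R$, define $b$ by
$be=\theta e\,w_1(h)\,a\,e\theta$. By \eqref{5.3} and Lemma \ref{le6.2},
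$\Gamma^kb\in\cB$ for all $k\in\Z$. The support of $b$ lies in the convex hull
of the $W$-orbit of $\lambda$, and
\[
b_{\lambda}E^{\lambda}=\frac1{|W|}\,\theta
\Big(\sum_{y\in W_{\xi}}y(h\rho)\Big)\theta.
\]
By the independence of characters, we can choose $h$ so that this is nonzero.
The ratios $y(h\rho)(h\rho)^{-1}\in\Bbbk^*$ form a cocycle of the finite group
$W_{\xi}$, which preserves $\deg_{\pm\xi}$. So $\deg_{\pm\xi}$ vanishes on
them, and we conclude that
\begin{equation}\label{6.3}
\wdt(b_{\lambda}E^{\lambda})\le\wdt(r_{\lambda})+O(1).
\end{equation}

It remains to show that the left-hand side is nonnegative. By \eqref{6.2}, the
function $\gamma(\xi,\cdot)$ attains its maximum on the support of $b$ only at
$\lambda$. Fix a generic pair $(\xi_1,p_1)$ with $p_1$ close to $\gamma\xi$.
Given $k\in\Z$, let $v=\deg_{\xi_1,Mp_1}$ with $M$ a sufficiently large
integer. By \eqref{3.7}, the leading exponents of $\ff_{\nu}$ are
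$(\mu_0,\xi)$. Those of $\Gamma^kb$ are $(\mu_1+k\gamma\lambda,\lambda)$. Here
$\mu_0$ and $\mu_1$ depend neither on $k$ nor on $M$. Hence
\[
\omega_v(\ff_{\nu},\Gamma^kb)=\omega_0+k\gamma(\lambda,\xi),\qquad
\omega_0=\la\mu_1,\xi\ra-\la\mu_0,\lambda\ra.
\]
On the other hand, for large positive $k$, \eqref{3.6} gives
\begin{align*}
\ord'_{\nu}\Gamma^kb&=k\gamma(\lambda,\xi)
+\deg_{\xi,p}(b_{\lambda}E^{\lambda}),\\
\ord'_{-\nu}\Gamma^{-k}b&=k\gamma(\lambda,\xi)
+\deg_{-\xi,p^*}(b_{\lambda}E^{\lambda}).
\end{align*}
We apply the upper bound in \eqref{3.3} to $\Gamma^kb$ and the lower bound to
$\Gamma^{-k}b$. The terms in $k$ cancel, and we are left with
\[
\omega_0\le\deg_{\xi,p}(b_{\lambda}E^{\lambda}),\qquad
-\omega_0\le\deg_{-\xi,p^*}(b_{\lambda}E^{\lambda}).
\]
Their sum is $\wdt(b_{\lambda}E^{\lambda})\ge0$. The same argument with $-\nu$
treats $r_{-\lambda}$.
\end{proof}

\subsection{The main result}
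For a toric divisor $D$, let $d_D>0$ generate the group
$\la\chi_D,\Lambda\ra$. We call a multiplicity function \emph{balanced} if the
$W$-invariant bilinear form
\begin{equation}\label{6.4}
\beta(\lambda,\xi)=\sum_{D\bmod\Lambda}\frac{N_D}{d_D}
\la\chi_D,\lambda\ra\la\chi_D,\xi\ra
\end{equation}
is identically zero.

\begin{theorem}\label{th6.5}
Let $\Psi$ solve the Askey-Wilson bispectral problem in $n$ variables, and let
$T$, $W$, $\Lambda$ be as in Theorem \ref{th2.3}. There are a balanced
multiplicity function $N$, a residue algebra $\cH\subset\cD_T\rtimes W$ of
type $N$, a nonzero invariant Laurent polynomial $\theta$, and a right
$\cH$-module $I$ with
\[
\theta e\cH\subset I\subset\theta^{-1}e\cH,
\]
such that
\begin{equation}\label{6.5}
\cB=\{b\in\cD_T^W:\ bI\subset I\}.
\end{equation}
In particular, $L_i=\theta^{-1}V_i\theta^{-1}$, where the $V_i$ are
$W$-invariant operators with $V_ie\in\cH$. The same statements hold in the
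variables $z$.
\end{theorem}

\begin{proof}
Take $\cH$, $N$ and $\theta$ from Theorem \ref{th5.2}, and let
$\xi=\xi(\nu)\neq0$. Exactly $|\la\chi_D,\lambda\ra|/d_D$ divisors in the
orbit $\Lambda D$ separate $C_0$ from $\lambda C_0$. So \eqref{6.1} and
\eqref{6.2} give
\[
\wdt(r_{\lambda})+\wdt(r_{-\lambda})=\beta(\lambda,\xi),\qquad
\lambda\in U\cap\Lambda.
\]
The right-hand side is linear in $\lambda$. Lemma \ref{le6.4} therefore shows
that $\beta(\cdot,\xi)\ge0$ on $U$, and Lemma \ref{le6.3} shows that
$\beta(\xi,\xi)\le0$. As $\xi$ is an interior point of $U$, the function
$\beta(\cdot,\xi)$ vanishes on $V_{\xi}$. Averaging over $W_{\xi}$, we see
that it vanishes on $\R^n$. Since $\beta$ is $W$-invariant and the vectors
$w\xi(\nu)$ span $\R^n$, we obtain $\beta=0$.

Put $I=\cB\theta e\cH$. The bounds on $I$ follow from \eqref{5.3}. Let $\cB_1$
be the ring on the right of \eqref{6.5}. It contains $\cB$. If $b\in\cB_1$,
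then $\theta b\theta e\in\theta I\subset\cH$, so $\theta^2b\theta^2\in\cB$ by
\eqref{5.3}. Hence $a\cB_1a\subset\cB$ for every $a$ in the ideal
$\cB\theta^2\cB$. By the primed version of Proposition \ref{pr3.3}, we can
choose such an $a$ with $a'=f(z)\neq0$. Then
$b'=f^{-1}(aba)'f^{-1}\in\cD'$, and \eqref{3.5} shows that $b\in\cB$.
\end{proof}

\begin{corollary}\label{co6.6}
Fix $T$ and $\hW$.
\begin{itemize}
\item[(i)] For balanced $N$, there are finitely many possibilities for the set
of mirrors, for the number of orbits with $N_D>0$, and for the values of
$\chi_D$ and $N_D$ on these orbits. So the constants $c_D$ are the only
continuous parameters. If there are no mirrors, then $N=0$.
\item[(ii)] For given $N$ and $\eta$, the algebras $\cH$ constructed above
fall into finitely many isomorphism classes.
\end{itemize}
\end{corollary}

\begin{proof}
(i) There are finitely many orbits of reflection divisors, so the negative
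part of \eqref{6.4} is bounded. The numbers $d_D$ are bounded, because
$\chi_D$ is primitive and $\Lambda$ has finite index in the dual lattice of
$X$. The assertion follows by taking the trace of \eqref{6.4}.

(ii) The quotient of two cocycles \eqref{5.1} takes values in $R^{\times}$. On
$\Lambda$ it is the coboundary of a cochain with values in $\C(x)^*$, since
$u_{\lambda}\in\C(x)E^{\lambda}$. Taking leading terms, we can give this
cochain monomial values. By restriction and corestriction, the class of the
quotient in $H^2(\hW,R^{\times})$ is killed by $[\Z^n:X]\,|W|$. The groups
$H^i(\hW,X)$ and $H_2(\hW,\Z)$ are finitely generated. So the exact sequence
$1\to\C^*\to R^{\times}\to X\to0$ shows that only finitely many classes are
killed by this integer. Finally, each $\phi_D$ is determined up to sign, and
by Step 5 one sign determines the others in its $\hW$-orbit.
\end{proof}

\section{Illustrating the balancing condition}\label{se7}

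When $T=(\C^*)^n$ and $\Lambda=\Z^n$, a weight \eqref{1.2} with generic
parameters defines a function $N$ as follows. Each factor of the denominator
contributes $1$, and each factor of the numerator contributes $-1$, on the
$\Lambda$-orbits of its zeros. The vanishing of \eqref{6.4} is then exactly
\eqref{1.3}.

\subsection{One variable}
If $W$ is trivial, then $N=0$. Otherwise, after a change of coordinate on $T$
and after replacing $q$ by a power, $W$ acts by $x\mapsto x^{-1}$, and $N$ is
a symmetric divisor on the elliptic curve $\C^*/q^{\Z}$. At the four points
$\pm1,\pm q^{1/2}$ its values are at least $-2$. They are even, because
$c(s,s)=u_s^2$ is $s$-invariant. Elsewhere $N$ is nonnegative, and balancing
says that its degree is zero. Hence $N$ is the function attached to the
Askey-Wilson weight
\[
\frac{(x^2,x^{-2};q)_{\infty}}{(ax,a/x,bx,b/x,cx,c/x,dx,d/x;q)_{\infty}}
\]
for some nonzero $a,b,c,d$. Thus an involution and four parameters, which are
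the starting point of \cite{HI}, are consequences of bispectrality.

\subsection{The Gasper-Rahman weight}
For the weight \cite[(2.6)]{I1}, the roots are $\pm2e_k$, where
$e_1,\dots,e_n$ is the standard basis. The $\chi$'s are the vectors
$\pm e_k\pm e_{k+1}$, together with two copies of $\pm e_1$ and of $\pm e_n$.
Condition \eqref{1.3} reads
\[
4\lambda_1^2+4\sum_{k=1}^{n-1}(\lambda_k^2+\lambda_{k+1}^2)+4\lambda_n^2
=8\sum_{k=1}^n\lambda_k^2.
\]
For $n\ge2$ some of the $\chi$'s are not proportional to roots, in contrast
with the weights of Macdonald and Koornwinder. This is why Definition
\ref{de5.1} allows arbitrary directions.

\subsection{Exceptional groups}
For large $W$, balancing leaves very few directions.

\begin{proposition}\label{pr7.1}
Suppose that $W$ is the Weyl group of type $E_6$, $E_7$ or $E_8$, acting on
$\R^n$ by its reflection representation, and that $N$ is balanced. If $N_D>0$,
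then $\chi_D$ is proportional to a root or to a minuscule weight. For $E_8$,
either $N=0$, or in each root direction there is one $\Lambda$-orbit of
mirrors and the positive multiplicities add up to two, as for the Macdonald
weight.
\end{proposition}

\begin{proof}
Let $\Phi$ be the root system, with $|\alpha|^2=2$, and let $Q$ and $P$ be its
root and weight lattices. A multiple of any $W$-stable lattice lies between
$Q$ and $P$. So we may assume that $Q\subset X\subset P$ and
$dQ\subset\Lambda\subset dP$. The roots are primitive in $P$. Hence there is
at most one $\Lambda$-orbit of reflection divisors for each positive root, and
it has $d_D=d$. If $N\neq0$, the mirrors thus contribute $-2|\Phi|/d$ to the
trace of $\beta$.

If $\chi_D$ is proportional to a primitive vector $\varpi\in P$, then
$|\chi_D|^2/d_D\ge|\varpi|^2/d$. So $N_D>0$ implies
$\frac12|W\varpi|\,|\varpi|^2\le2|\Phi|$. The right-hand side is $144$, $252$
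or $480$. If $\varpi$ is neither a root nor minuscule, then $|\varpi|^2>2$,
and $|W\varpi|$ is at least $216$, $576$ or $2160$ respectively. This is too
large. The group $E_8$ has no minuscule weights and $P=Q$, which gives the
last assertion.
\end{proof}

\section{Askey-Wilson type solitons in several variables}\label{se8}

The group $W$ is trivial if, for example, the eigenvalues $g_j$ generate the
field $\C(x)$. This happens for the rank 1 rings of \cite[Section 8]{HI} and
\cite{NC}. In this case we can describe the operators themselves.

\begin{theorem}\label{th8.1}
Suppose that $W$ is trivial. Then $W'$ is trivial. Moreover, there are a
nonzero $S\in\cD$ and a homomorphism $\nu\mapsto Y^{\nu}$ from $X'$ to the
group of one-term operators $y(x)E^{\lambda}$, such that
\begin{equation}\label{8.1}
SL_i=f_i(Y)S\quad\text{for all }i.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{le3.4}, $\ord'_{\nu}\fg_{\mu}=\la\mu,\xi(\nu)\ra$. As a function
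of $\nu$ the left-hand side is $W'$-invariant, and it is convex because
$\fg_{\mu}$ is almost integral. It changes sign with $\mu$, so it is linear in
$\nu$. The resulting bilinear form is nondegenerate by Lemma \ref{le3.2}.
Hence $W'$ is trivial, and there are elements $Z^{\nu}\in\cQ$, $\nu\in X'$,
with $(Z^{\nu})'=z^{\nu}$. Since $R'$ is finite over $\cK'$ and has the same
field of fractions, there is $a_0\neq0$ with $a_0Z^{\nu}\in\cB$ for all $\nu$.

There are no mirrors, so $N=0$ by Corollary \ref{co6.6}. The elements
$x^{\mu}u_{\lambda}$ are therefore units of $\cH$ and form a basis. Their
group commutators are units of $R$ on which every $v\in\cV$ vanishes, hence
constants. Thus $\cH$ is a quantum torus on $2n$ generators, with skew field
of fractions $\cQ$. The elements $v\in\cV$ correspond to the injective
homomorphisms $\Z^{2n}\to\R$. For $a\in\cH$, the function $v\mapsto v(a)$ is
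the support function of the Newton polytope of $a$.

By \eqref{5.3}, $\theta a_0Z^{m\nu}\theta\in\cH$ for all $m\in\Z$. Letting
$m\to\pm\infty$, we see that $v(Z^{\nu})$ and $-v(Z^{\nu})$ are both convex in
$v$. So they are linear, and their slopes are integral. Let
$\nu_1,\dots,\nu_n$ be a basis of $X'$. We conclude that there are units
$Y_k\in\cH$ with $v(Y_k)=v(Z^{\nu_k})$ for all $v\in\cV$. They commute, since
$\omega_v(Y_k,Y_l)=\omega_v(Z^{\nu_k},Z^{\nu_l})=0$.

Let $J$ be the span of the spaces $\cH\theta a_0Z^{\nu}$. Then $J\subset\cD$
and $J\theta\subset\cH$. The commuting maps $a\mapsto Y_kaZ^{-\nu_k}$ preserve
$J$ and every $v\in\cV$. They therefore act on the nonzero space
\[
\{a\in J:\ v(a)\le v(\theta a_0)\text{ for all }v\in\cV\}.
\]
This space is finite-dimensional, because the Newton polytope of $a\theta$ is
contained in that of $\theta a_0\theta$. Let $S$ be a common eigenvector.
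After rescaling the $Y_k$, we have $Y_kS=SZ^{\nu_k}$. Since $L_i=f_i(Z)$, this
proves \eqref{8.1}.
\end{proof}

\end{document}
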